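# Freezing of the temperature and anomalous speed of the vacuum boundary for the compressible Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a one-dimensional viscous ideal gas that expands into vacuum. Without heat conduction, for every $\gamma>1$ and data of any size, the solution is global and stays at a bounded $L^2$ distance from the Euler rarefaction wave connected to vacuum. The vacuum may lie behind a free boundary or at the far field. The distance does not tend to zero: the temperature of almost every particle converges to a positive limit, its entropy grows like $\log t$, and the particle eventually overtakes the vacuum boundary of the Euler flow. Consequently the inviscid limit holds in the interior but fails for the interface. For Riemann data, the interface moves in the limit at $\Lambda(\gamma)$ times the classical escape speed, with $\Lambda(\gamma)>1$. It also exceeds the escape speed for all Lipschitz, $H^1$ perturbations of a constant state with positive density and temperature. For a uniform slab with heat conductivity proportional to the temperature, the anomaly persists if the Prandtl number is at least of the order of the logarithm of the Reynolds number.

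## 1. Introduction

The one-dimensional motion of a viscous ideal gas is described by
$$
\begin{aligned}
&\rho_t+(\rho u)_y=0,\qquad \rho(u_t+uu_y)-\mu u_{yy}+p_y=0,\\
&c\rho(\theta_t+u\theta_y)+pu_y-(\kappa\theta\theta_y)_y=\mu u_y^2 .
\end{aligned}\tag{1.1}
$$
We normalize the gas constant to one. Thus $p=\rho\theta$, $c=1/(\gamma-1)$ with $\gamma>1$, and the entropy is $s=c\log\theta-\log\rho$. The viscosity $\mu>0$ is constant. The heat conductivity is $\kappa\theta$, and $\kappa=0$ except in Theorem 1.4.

Suppose that a uniform gas $(\rho_+,u_+,\theta_+)$ has vacuum on its left. The Euler equations predict a centered rarefaction wave, in which the entropy is constant and the temperature falls to zero at the edge. The edge moves with the *escape velocity*
$$
u_e=u_+-\frac{2\sqrt{\gamma\theta_+}}{\gamma-1}.
$$
This wave is stable among entropy solutions of the Euler equations [2]. We ask whether it also describes the viscous gas, for large time or small viscosity.

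Away from vacuum, the stability of rarefaction waves goes back to Matsumura–Nishihara [15] and Liu–Xin [14], and the inviscid limit to Xin [18]. A recent result without heat conduction is [4]. For isentropic gases, waves connected to vacuum were treated by Perepelitsa [17], Jiu–Wang–Xin [7] and Huang–Li–Wang [6]. For the full system, Li–Wang [13] constructed viscous solutions, starting from specially prepared data, that converge to such a wave away from the initial time. Finite masses of heat conducting gas with stress-free ends were studied by Nagasawa [16] and Cai–Peng–Peng [1].

Li and Xin showed that the thermodynamics of a viscous gas near vacuum is delicate. The entropy stays bounded on finite time intervals when the density decays no faster than $|y|^{-2}$, without heat conduction [10] or with constant conductivity [11]. With constant conductivity and faster decay it becomes unbounded at once, and for sufficiently fast decay the temperature becomes uniformly positive [12]. These results concern a fixed viscosity and bounded times. We show that viscous heating near vacuum has a permanent effect, which is still visible after the viscosity has been sent to zero.

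Let $x>0$ be the mass to the left of a particle, $v=1/\rho$, and $y(x,t)$ the position, so that $y_x=v$ and $y_t=u$. Then (1.1) becomes
$$
v_t=u_x,\qquad u_t=\sigma_x,\qquad c\theta_t=\sigma u_x+\kappa(p\theta_x)_x,\qquad \sigma=\mu\frac{u_x}{v}-p .\tag{1.2}
$$
The vacuum exerts no stress:
$$
\sigma|_{x=0}=0,\qquad (v,u,\theta)|_{t=0}=(v_0,u_0,\theta_0).\tag{1.3}
$$
If $v_0\in L^1(0,1)$, then $y(0,t)$ is a free boundary. Otherwise (1.2)–(1.3) is the Cauchy problem with far field vacuum at $y=-\infty$.

Put $n=\frac{\gamma+1}{\gamma-1}$, $v_+=1/\rho_+$ and $\lambda_+=\sqrt{\gamma\theta_+}/v_+$. The Euler wave is
$$
u^R=u_e+(u_+-u_e)z^R,\quad \theta^R=\theta_+(z^R)^2,\quad v^R=v_+(z^R)^{1-n},\quad z^R=\min\Big\{1,\Big(\frac{x}{\lambda_+t}\Big)^{1/n}\Big\}.
$$

We write $\|\cdot\|_q$ for the norm of $L^q=L^q(0,\infty)$, and $p_+=\theta_+/v_+$. We fix a smooth function $\zeta$ with $0\le\zeta\le1$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The assumptions on the data are the following.

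**(H1)** For each $\delta>0$, $v_0$ and $\theta_0$ lie between two positive constants on $(\delta,\infty)$. Moreover $1/v_0,\ \theta_0/v_0\in L^\infty$ and $\theta_0\in L^1(0,1)$.

**(H2)** $v_0-v_+,\ \theta_0-\theta_+\in L^2(1,\infty)$; $\ u_0-u_+,\ u_0'/\sqrt{v_0}\in L^2$; $\ u_0'/v_0\in L^\infty$.

These include the Riemann data $(v_0,u_0,\theta_0)\equiv(v_+,u_+,\theta_+)$. They also allow any integrable decay of the density as $y\to-\infty$.

The first theorem gives global existence and stability.

**Theorem 1.1.** *Let $\kappa=0$ and assume (H1)–(H2). Then (1.2)–(1.3) has a unique global solution such that $\theta>0$ and, for every $T>0$,*
$$
\begin{gathered}
\log(v/v_0),\ p\in W^{1,\infty}(0,T;L^\infty),\qquad \sigma\in L^\infty(0,T;L^\infty),\qquad \sigma_x\in L^2(0,T;L^2),\\
\sqrt{v_0}\,(p-p_+\zeta),\ \sqrt{v_0}\,(\sigma+p_+\zeta)\in L^\infty(0,T;L^2).
\end{gathered}
$$
*For every $\delta>0$ it satisfies*
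$$
\sup_{t>0}\Big(\|u-u^R\|_2+\|\sqrt\theta-\sqrt{\theta^R}\|_2\Big)<\infty,\qquad
\varlimsup_{t\to\infty}\|\sqrt v-\sqrt{v^R}\|_{L^2(\delta t,\infty)}<\infty .
$$

In the variable $x/t$ this is convergence to the Euler wave at the rate $t^{-1/2}$. At fixed $x$, however, the Euler wave satisfies $(u^R,\theta^R)\to(u_e,0)$, and the viscous gas does not.

**Theorem 1.2.** *For the solution in Theorem 1.1, there is $\theta_\infty\in L^1(0,\infty)$, positive almost everywhere, such that the following hold as $t\to\infty$.*

*(i) For almost every $x$,*
$$
\theta\to\theta_\infty,\qquad \frac vt\to\frac{\theta_\infty}{\mu},\qquad tp\to\mu,\qquad s-\log t\to(c+1)\log\theta_\infty-\log\mu .
$$

*(ii) Let*
$$
u_\infty(x)=u_e-\frac1\mu\int_x^\infty\theta_\infty\,dx'<u_e .
$$
*Then $u\rightharpoonup u_\infty$ in $L^2(0,L)$ for every $L$, and $y/t\to u_\infty$ locally uniformly on $(0,\infty)$. In the free boundary case, $y(0,t)/t\to u_\infty(0)$.*

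**Remark 1.1.** The Euler wave is therefore stable but not asymptotically stable, either in $L^2$ or in $L^\infty$. Also, the entropy is never bounded uniformly in time, whatever the decay rate of the density.

The third theorem concerns the inviscid limit. A superscript $\mu$ indicates the viscosity.

**Theorem 1.3.** *Let $\kappa=0$ and $y(0,0)=0$. There are constants $\Lambda>1$ and $\Lambda'>1$, depending only on $\gamma$, such that the following hold for every $t>0$.*

*(i) For Riemann data, $\|u^\mu-u^R\|_2+\|\sqrt{\theta^\mu}-\sqrt{\theta^R}\|_2=O(\sqrt\mu)$, and this rate is optimal. Nevertheless,*
$$
\lim_{\mu\to0}\frac{y^\mu(0,t)}{t}=u_+-\Lambda\,\frac{2\sqrt{\gamma\theta_+}}{\gamma-1}.
$$

*(ii) Let the data be independent of $\mu$, with $(v_0-v_+,u_0-u_+,\theta_0-\theta_+)\in H^1\cap W^{1,\infty}$, $\inf v_0>0$ and $\inf\theta_0>0$. Then*
$$
\varlimsup_{\mu\to0}\frac{y^\mu(0,t)}{t}\le u_0(0)-\Lambda'\,\frac{2\sqrt{\gamma\theta_0(0)}}{\gamma-1}.
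$$

The last theorem allows heat conduction. Consider a uniform slab $(v_+,0,\theta_+)$ on $0<x<2m$, with $\sigma=\theta_x=0$ at both ends. We use the following result of Huang–Shi–Sun [5], which extends [3]. For $\kappa>0$ and $H^1$ data with $v_0,\theta_0$ bounded away from zero, this boundary value problem has a unique global strong solution. On finite time intervals, $u,\theta\in L^\infty_tH^1\cap L^2_tH^2$, and $v,\theta$ lie between positive constants.

Define
$$
M=\frac{m\sqrt{\theta_+}}{\mu},\qquad k=\frac{\kappa\theta_+}{\mu},\qquad t_c=\frac m{\lambda_+}.
$$
Up to factors depending on $\gamma$, $M$ is the Reynolds number and $1/k$ is the Prandtl number. The two Euler waves meet at time $t_c$.

**Theorem 1.4.** *There are $k_0,C>0$, depending only on $\gamma$, with the following property. Let $0<k\le k_0$ and $0<t\le t_c/2$, and let $M$ be sufficiently large in terms of $\gamma$ and $t/t_c$. Then*
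$$
\int_0^m\Big(|u-u^R|^2+|\sqrt\theta-\sqrt{\theta^R}|^2\Big)dx\le Cm\theta_+\frac{1+k\log M}{M},
$$
$$
\frac{y(0,t)-y(0,0)}{t}\le u_e-\frac{\sqrt{\theta_+}}{C}\,M^{-Ck}.
$$

**Remark 1.2.** If $\kappa=O(\mu/|\log\mu|)$, the interface does not converge to the Euler interface. At a fixed large Prandtl number it can converge no faster than a small power of $\mu$.

**Remark 1.3.** We do not prove that the logarithmic condition is necessary. We also do not cover a constant positive conductivity, which is the setting of [12]. The estimate (2.9) below would then require an upper bound on the density that we do not have.

The proofs rest on a relative entropy. The usual one is weighted by the Euler temperature, which vanishes at vacuum, so its dissipation cannot absorb the viscous errors there. We keep the Euler temperature $b$ as the weight of the volume term, but use $b+\mu\bar u_x$ as the reference temperature, where $\bar u$ is the Euler velocity. The viscous terms then form a perfect square, and the remaining error is integrable in time.

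This bounds the impulse $\Psi=\int_0^t\sigma\,dt'$ received by each particle. Without heat conduction, $c\log\theta-\Psi/\mu$ is nondecreasing, so the particle cannot cool. The use of $\Psi$ to represent $v$ is due to Kazhikhov–Shelukhin [8], and our argument at the stress-free end is in the spirit of [16]. The effective viscous flux is used for global existence as in [9, 10].

Section 2 contains the a priori estimates. Sections 3–6 prove Theorems 1.1–1.4 in turn.

## 2. A relative entropy and a priori estimates

Measure $x$ in units of $\mu/\sqrt{\theta_+}$, $t$ in units of $\mu v_+/\theta_+$, and $u-u_+$ in units of $\sqrt{\theta_+}$. Measure $v$ and $\theta$ in units of $v_+$ and $\theta_+$. We may then assume
$$
\mu=v_+=\theta_+=1,\qquad u_+=0,
$$
with $\kappa$ replaced by $k$. Set
$$
\lambda=\sqrt\gamma,\qquad A=2c\lambda=-u_e,\qquad q=\frac1{n+1}<\frac12,\qquad D=\frac{u_x}v=\sigma+p .
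$$
In this section $C$ depends only on $\gamma$.

Let $z(x,t)=0$ for $x\le1$. For $x>1$, define $z\in(0,1)$ by
$$
x-1=g(z)+\lambda tz^n,\qquad g(z)=\frac{z^{1/3}}{1-z}.
$$
Then $z_t+\lambda z^nz_x=0$ and $z_x=1/J$, where
$$
J=g'(z)+n\lambda tz^{n-1},\qquad g'(z)=\frac{1+2z}{3z^{2/3}(1-z)^2}.
$$
Our reference functions are
$$
\bar u=A(z-1),\qquad P=z^{n+1},\qquad b=z^2,\qquad a=\bar u_x,\qquad \bar\theta=b+a .
$$
For $x>1$ we have $a=A/J$. Since $A\lambda=n+1$ and $(n+1)\lambda=\gamma A$,
$$
\bar u_t+P_x=0,\qquad cb_t=-aP,\qquad bP_t=-\gamma aP^2 .\tag{2.1}
$$

**Lemma 2.1.** *We have $\|z-z^R\|_2\le C$ for all $t>0$. For $x>1$,*
$$
|a_t|\le\frac{Caz^{n-1}}{(1-z)J},\qquad a_t\le0\ \text{ if }z\le\tfrac1{10},\tag{2.2}
$$
$$
\frac{\bar\theta_x^2}{\bar\theta}\le\frac C{J^2}+\frac C{z^2(1-z)^2J^3}.\tag{2.3}
$$

*Proof.* We have $|J_z|\le CJ/(z(1-z))$ and
$$
a_t=-P_{xx}=-(n+1)z^{n-1}\,\frac{ng'-zg''+n\lambda tz^{n-1}}{J^3}.
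$$
Since $g''<0$ on $(0,\frac1{10}]$, (2.2) follows. Inequality (2.3) follows from $\bar\theta_x^2/\bar\theta\le b_x^2/b+a_x^2/a$.

For $x>1$, let $d=z^R-z\in[0,1-z]$. Then
$$
\lambda tz^{n-1}d\le x-\lambda tz^n\le\frac2{1-z}.
$$
Hence $d^2J\le z^{-2/3}+2n$, and $\int_1^\infty d^2dx=\int_0^1d^2J\,dz\le C$. On $(0,1)$ we have $|z-z^R|\le1$. ∎

Let $\Phi(\xi)=\xi-1-\log\xi$. For $x>1$ put
$$
\alpha=\frac\theta{\bar\theta},\qquad\beta=\frac{Pv}b,\qquad
\eta=\frac{(u-\bar u)^2}2+c\bar\theta\,\Phi(\alpha)+b\,\Phi(\beta),
$$
$$
\mathscr D=aP\big[\Phi(\alpha/\beta)+\Phi(\beta)\big].
$$
For $x\le1$ put $\eta=\frac12(u-\bar u)^2+c\theta$ and $\mathscr D=0$.

For $2\le L\le\infty$, write $\mathscr E=\int_0^L\eta\,dx$. Since $\Phi(\xi)\ge(\sqrt\xi-1)^2$, $0\le\sqrt{\bar\theta}-z\le\sqrt a$ and $\int a\,dx\le A$, Lemma 2.1 gives
$$
\int_0^L\Big(|u-u^R|^2+|\sqrt\theta-\sqrt{\theta^R}|^2\Big)dx\le C(1+\mathscr E).\tag{2.4}
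$$

**Proposition 2.1.** *Let $F=(u-\bar u)(\sigma+P)+k(1-\bar\theta/\theta)p\theta_x$. For $x<1$ we have $\eta_t=F_x$. For $x>1$,*
$$
\eta_t-F_x+\mathscr D\le-ca_t\log\alpha+\frac k4\,p\,\frac{\bar\theta_x^2}{\bar\theta}.\tag{2.5}
$$

*Proof.* For $x<1$ this is conservation of energy. Let $x>1$, and first take $k=0$. For an arbitrary $\bar u$ and arbitrary positive $P,b,\bar\theta$, differentiation of $\eta$ gives
$$
\begin{aligned}
\eta_t={}&(u-\bar u)(\sigma_x-\bar u_t)+(1-\alpha^{-1})\sigma u_x+Pu_x-bD\\
&-c\bar\theta_t\log\alpha+\frac{bP_t}P(\beta-1)-b_t\log\beta .
\end{aligned}
$$
Since $\sigma u_x/\alpha=\bar\theta(D-p)D/p$, this becomes
$$
\begin{aligned}
\eta_t-F_x={}&\bar u_x(D-p+P)-\frac{\bar\theta D^2}p+(\bar\theta-b)D-(u-\bar u)(\bar u_t+P_x)\\
&-c\bar\theta_t\log\alpha+\frac{bP_t}P(\beta-1)-b_t\log\beta .
\end{aligned}\tag{2.6}
$$
Now use $\bar\theta=b+a$ and $bp/\bar\theta=P\alpha/\beta$. The first three terms on the right equal
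$$
-\frac{(\bar\theta D-ap)^2}{\bar\theta p}-aP\Big(\frac\alpha\beta-1\Big).
$$
By (2.1), the remaining terms equal
$$
aP\big[\log\alpha-\gamma(\beta-1)+(\gamma-1)\log\beta\big]-ca_t\log\alpha .
$$
Therefore
$$
\eta_t-F_x+\frac{(\bar\theta D-ap)^2}{\bar\theta p}+aP\big[\Phi(\alpha/\beta)+\gamma\Phi(\beta)\big]=-ca_t\log\alpha .
$$
If $k>0$, the right side has the additional term
$$
kp\Big(\frac{\bar\theta_x\theta_x}\theta-\frac{\bar\theta\theta_x^2}{\theta^2}\Big)\le\frac k4\,p\,\frac{\bar\theta_x^2}{\bar\theta}.\qquad∎
$$

The functions $\bar u,P,\bar\theta$ are Lipschitz across $x=1$, so this point produces no boundary term.

We next estimate the right side of (2.5). Maximizing in $\xi$ shows that $r\log\xi\le\Phi(\xi)+(1+r)\log(1+r)-r$ for $r>-1$. Hence
$$
r|\log\xi|\le\Phi(\xi)+r^2\quad(0\le r<1),\qquad
\log\xi\le\frac{\Phi(\xi)}r+2\log(1+r)\quad(r\ge1).\tag{2.7}
$$

**Proposition 2.2.** *For all $t\ge0$,*
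$$
-c\int_1^La_t\log\alpha\,dx\le\frac12\int_1^L\mathscr D\,dx+\frac{C\,(\mathscr E+\log(2+t))}{(1+t)^{1+q}},\tag{2.8}
$$
$$
\int_1^Lp\,\frac{\bar\theta_x^2}{\bar\theta}\,dx\le C\int_1^L\mathscr D\,dx+\frac C{1+t}+C\int_1^L\frac p{x^3}\,dx .\tag{2.9}
$$

*Proof.* Let $r=c|a_t|/(aP)$. By (2.2), $r\le C/(z^2(1-z)J)$. We have $z^2J\ge tz^{n+1}$, and $(1-z)J\ge\sqrt t/C$ for $z\ge\frac12$. We can therefore choose first $K_0$ and then $t_0\ge1$ so that, for $t\ge t_0$,
$$
z_*:=K_0t^{-q}\le\tfrac1{10},\qquad\text{and}\qquad r\le\tfrac14,\quad a\le b,\quad z^2J\ge1\quad\text{on }O_t=\{z>z_*\}.
$$
For $t<t_0$ let $O_t=\emptyset$. Let $I_t=(1,\infty)\setminus O_t$.

**Step 1. The region $O_t$.** Write $\log\alpha=\log(\alpha/\beta)+\log\beta$, and apply (2.7) with $2r$ in place of $r$. This gives
$$
c|a_t\log\alpha|\le\tfrac12\mathscr D+4aPr^2 .
$$
Since $a\,dx=A\,dz$,
$$
\int_{O_t}aPr^2dx\le\frac C{t^2}\int_{z_*}^{1/2}\frac{dz}{z^{n+1}}+C\int_0^{1/2}\frac{w^2\,dw}{(1+tw^2)^2}\le Ct^{-1-q}.
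$$
On $O_t$, (2.3) gives $\bar\theta_x^2/\bar\theta\le CJ^{-2}$. Also $p\le2P\alpha/\beta\le CP(1+\Phi(\alpha/\beta))$ and $J\ge1/C$. Thus
$$
p\,\bar\theta_x^2/\bar\theta\le C\mathscr D+CaP/J,\qquad \int aP/J\,dx\le C/t .
$$

**Step 2. The region $I_t$.** If $t\ge t_0$, then $0\le-a_t\le Ca/t$ on $I_t$ and $\int_{I_t}a\,dx=Az_*$. Use $a\le\bar\theta$ and the second inequality in (2.7) with $r=t^q$. We obtain
$$
-c\int_{I_t\cap(1,L)}a_t\log\alpha\,dx\le Ct^{-1-q}\big(\mathscr E+\log(2+t)\big).
$$
If $t<t_0$, the bounds $|a_t|\le Ca$ and $|\log\alpha|\le2\Phi(\alpha)+1$ give $C(1+\mathscr E)$ instead. This proves (2.8).

On $I_t\cap\{z\le\frac12\}$ we have $z^2J\le C$, $zJ\ge(x-1)/3$ and $z\le(x-1)^3$. By (2.3),
$$
\bar\theta_x^2/\bar\theta\le Cz/(zJ)^3\le Cx^{-3}.
$$
On $I_t\cap\{z>\frac12\}$ we have $t<t_0$. There $J\ge x^2/C$, so $\bar\theta_x^2/\bar\theta\le Cx^{-4}$. This proves (2.9). ∎

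Finally, the momentum equation and (1.3) give
$$
\Psi(x,t):=\int_0^t\sigma\,dt'=\int_0^x(u-u_0)\,dx'.
$$
Since $(\log v)_t=\sigma+p$ and $u_x=\sigma v+\theta$,
$$
v=e^\Psi\Big(v_0+\int_0^t\theta e^{-\Psi}dt'\Big),\qquad\int_0^tp\,dt'=\log\frac v{v_0}-\Psi,\tag{2.10}
$$
$$
(c\log\theta-\Psi)_t=\frac{\sigma^2}p+\frac k\theta(p\theta_x)_x .\tag{2.11}
$$

**Lemma 2.2.** *Suppose that on $[0,T]$ we have $\int_0^2|u-u_0|\,dx\le K$, and that for every integer $j\ge2$,*
$$
\int_j^{j+1}(|u-u_0|+\theta+v_0)\,dx\le K,\qquad\int_j^{j+1}v\,dx\ge\frac1K .
$$
*Then $v\ge v_0/C(K,T)$ on $(0,\infty)\times[0,T]$.*

*Proof.* Let $\omega(t)=e^{-\Psi(j,t)}$. On $(j,j+1)$ we have $e^{-K}\omega\le e^{-\Psi}\le e^K\omega$. Integrating the formula for $ve^{-\Psi}$ in (2.10) over this interval gives
$$
\omega(t)\le C(K)\Big(1+\int_0^t\omega\,dt'\Big).
$$
Thus $\Psi\ge-C(K,T)$ for $x\ge2$. Also $|\Psi|\le K$ for $x\le2$. The claim follows from $v\ge v_0e^\Psi$. ∎

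## 3. Global existence and stability: proof of Theorem 1.1

In this section $k=0$, and constants may depend on the data.

**Step 1. Local existence.** Let $N=\|\sigma_0\|_\infty+\|p_0\|_\infty$ and $Q_T=(0,\infty)\times(0,T)$. Take $\tilde\sigma$ with $|\tilde\sigma|\le2N$ and $\sqrt{v_0}(\tilde\sigma+\zeta)\in L^2(Q_T)$. For each $x$, solve
$$
(\log v)_t=p+\tilde\sigma,\qquad cp_t=(\tilde\sigma-cp)(p+\tilde\sigma).\tag{3.1}
$$
For $T\le T(N)$ we have $0<p\le2N$ and $\frac12\le v/v_0\le2$. By (H1)–(H2), $\sqrt{v_0}(p-\zeta)\in H^1(0,T;L^2)$.

Next solve $u_t=\sigma_x$, $\sigma=u_x/v-p$, with the natural boundary condition $\sigma(0,t)=0$, in the space
$$
V=\{\varphi\in L^2:\ \varphi_x/\sqrt{v_0}\in L^2\}.
$$
The form $\int u_x\varphi_x/v$ is symmetric and Lipschitz in time. The Galerkin method, tested with $u$ and $u_t$, gives $u\in C([0,T];V)$ and $u_t\in L^2(Q_T)$. Moreover,
$$
\sigma_t-\frac{\sigma_{xx}}v=-(\log v)_t\,(\sigma+p)-p_t .\tag{3.2}
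$$
The weak maximum principle yields $|\sigma|\le2N$, after decreasing $T(N)$.

Let $\delta$ denote the difference of the quantities produced by two choices of $\tilde\sigma$, and put $\theta=pv$. Then
$$
|\delta v|+|\delta\theta|\le Cv_0\int_0^t|\delta\tilde\sigma|\,dt',\qquad
\delta u_x=v_1\delta\sigma+\sigma_2\delta v+\delta\theta .
$$
The energy identity $\frac12\|\delta u(T)\|_2^2+\iint\delta u_x\,\delta\sigma=0$ gives
$$
\iint v_0|\delta\sigma|^2\le C(N)T^2\iint v_0|\delta\tilde\sigma|^2 .
$$
So $\tilde\sigma\mapsto\sigma$ is a contraction for small $T$. Its fixed point is the unique local solution. It can be continued as long as $\sigma$ and $p$ remain bounded. At the fixed point, (3.2) reads
$$
\sigma_t-\frac{\sigma_{xx}}v=-\gamma(p+\sigma)\sigma .\tag{3.3}
$$

**Step 2. The relative entropy.** Take $L=\infty$. By (H1)–(H2), $\mathscr E(0)<\infty$.

The flux $F$ gives no boundary contribution. At infinity it is a product of $L^2$ functions. Near $x=0$ we have $|\sigma|\le\sqrt x\,\|\sigma_x\|_2$, while $u\in L^2$ implies $\varliminf_{x\to0}\sqrt x\,|u|=0$.

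Now (2.5), (2.8) and Grönwall's inequality give
$$
\mathscr E(t)\le C(\gamma)\,(1+\mathscr E(0))\tag{3.4}
$$
throughout the interval of existence.

**Step 3. Continuation.** Fix a finite $T$. For $x\ge2$ and $t\le T$, the functions $P,b,\bar\theta$ lie between positive constants. By (3.4) and Jensen's inequality, Lemma 2.2 applies. Hence $v\ge1/C_T$ and $\|u\|_2\le C_T$.

Put $\tau=\sigma+\zeta$, and test (3.3) with $v\tau$:
$$
\frac12\frac d{dt}\int v\tau^2+\|\tau_x\|_2^2=\int\zeta'\tau_x-\int u\,\Big[\big(\tfrac12-\gamma\big)\tau^2+\gamma\zeta\tau\Big]_x .
$$
Since $\|\tau\|_\infty^2\le2\|\tau\|_2\|\tau_x\|_2$, the right side is at most
$$
C_T(1+\|\tau\|_\infty)\|\tau_x\|_2+C_T\|\tau\|_2\le\tfrac12\|\tau_x\|_2^2+C_T(1+\|\tau\|_2^2).
$$
Grönwall's inequality bounds $\tau$ in $L^\infty_tL^2\cap L^2_tH^1$. In particular $\int_0^T\|\sigma\|_\infty dt\le C_T$. The maximum principle for (3.3) then gives
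$$
\|\sigma(t)\|_\infty\le\|\sigma_0\|_\infty\exp\Big(\gamma\int_0^t\|\sigma\|_\infty dt'\Big)\le C_T .
$$
By (3.1), $p_t\le C\sigma^2$, so $p$ is bounded as well. The solution is global.

**Step 4. Stability.** The bounds for $u$ and $\theta$ follow from (2.4) and (3.4). For $x\ge\delta t$ and large $t$, the function $z$ is bounded below by a positive constant. Since
$$
\big|\sqrt v-z^{(1-n)/2}\big|^2\le b\,\Phi(\beta)/P,
$$
the bound for $v$ follows from (3.4) and Lemma 2.1. ∎

## 4. Freezing of the temperature: proof of Theorem 1.2

**Step 1. A monotone quantity.** By (3.4), for every finite $L$,
$$
\sup_{t\ge0}\Big(\|\Psi\|_{H^1(0,L)}+\int_0^L\theta\,dx\Big)<\infty .\tag{4.1}
$$
By (2.11), $\Theta=\theta e^{-\Psi/c}$ is nondecreasing in time. Monotone convergence and (4.1) show that its limit $\Theta_\infty\ge\theta_0$ belongs to $L^1(0,L)$.

Fix $x$ with $\Theta_\infty(x)<\infty$. Then $\theta(x,\cdot)$ lies between two positive constants, and $\int_0^\infty\sigma^2/p\,dt<\infty$. By (2.10), $p\le C(x)/t$. Hence $\int_1^\infty t\sigma^2dt<\infty$. For each $\delta\in(0,1)$, the Cauchy–Schwarz inequality gives
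$$
\sup_{\delta t\le t'\le t}|\Psi(x,t)-\Psi(x,t')|^2\le\log\frac1\delta\int_{\delta t}^\infty t'\sigma^2dt'\longrightarrow0 .
$$
Let $\overline\Psi=t^{-1}\int_0^t\Psi\,dt'$. Since $\Psi(x,\cdot)$ is bounded, the last estimate and (2.10) imply
$$
\Psi-\overline\Psi\to0,\qquad\frac vt-\Theta_\infty e^{\Psi/c}\to0\qquad\text{for almost every }x.\tag{4.2}
$$
On $(0,L)$ and for $t\ge1$ we have $v/t\le C_L(v_0+\Theta_\infty)$. So (4.2) also holds in $L^1_{\rm loc}(0,\infty)$, and in $L^1(0,L)$ when $v_0\in L^1(0,1)$.

**Step 2. Convergence of the impulse.** By (4.1), every sequence of times tending to infinity has a subsequence along which $\Psi\to\Psi_*$, uniformly and weakly in $H^1$ on bounded intervals. Along it, $u\rightharpoonup u_*:=u_0+\Psi_*'$.

Since $u^R\to u_e$ locally uniformly, Theorem 1.1 gives $u_*-u_e\in L^2$. Passing to the limit in $\overline\Psi_{xx}+u_0'=(v-v_0)/t$, we find
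$$
\Psi_*''+u_0'=\Theta_\infty e^{\Psi_*/c},\qquad\Psi_*(0)=0,\qquad\Psi_*'+u_0-u_e\in L^2 .\tag{4.3}
$$
This problem has at most one solution. Indeed, the difference $W$ of two solutions satisfies $W''=hW$ with $0\le h\in L^1_{\rm loc}$, so $|W|$ is convex. Also $W(0)=0$. If $W(x_0)\ne0$, then $|W'|\ge|W(x_0)|/x_0$ on $(x_0,\infty)$, which contradicts $W'\in L^2$.

Thus the whole family $\Psi(\cdot,t)$ converges to $\Psi_*$.

**Step 3. Conclusion.** Put $\theta_\infty=\Theta_\infty e^{\Psi_*/c}>0$. Then $\theta\to\theta_\infty$ and $v/t\to\theta_\infty$ almost everywhere, which proves (i). Fatou's lemma and Theorem 1.1 give $\theta_\infty\in L^1(0,\infty)$.

By (4.3), $u_*'=\theta_\infty$ and $u_*-u_e\in L^2$. Therefore $u_*=u_\infty$.

Finally, $y/t=y(\cdot,0)/t+u_0+\overline\Psi_x$ converges to $u_\infty$ in distributions. Its derivative $v/t$ converges in $L^1_{\rm loc}$, and up to $x=0$ in the free boundary case. This proves (ii). ∎

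## 5. Anomalous speed of the interface: proof of Theorem 1.3

For general data we need a quantitative statement at a finite time. It will be used again in Section 6.

**Lemma 5.1.** *Let $K\ge1$, $0<h\le1$ and $\ell=32K/h^2$. Suppose that $v_0\le2$ on $(0,\ell+2)$, and*
$$
\sup_{t'\le t}\int_0^{\ell+2}(u-\bar u)^2dx\le2K,\qquad\int_1^2v(x,t)\,dx\ge ht .
$$
*There is $C_*=C_*(\gamma)$ such that, if $t\ge C_*Kh^{-n-2}$, then*
$$
y(0,t)-y(0,0)\le-(A+h/2)\,t .
$$

*Proof.* For $x\ge2$ we have $y(0,t)+ht\le y(x,t)$. Average this over $(2,\ell+2)$, and use $y_t=u$ and $\bar u\le-A+A(x/\lambda t)^{1/n}$. Since $n>1$,
$$
\frac{y(0,t)-y(0,0)}t+h\le-A+\sqrt{\frac{2K}\ell}+C\Big(\frac\ell t\Big)^{1/n}+C\frac\ell t .
$$
The square root equals $h/4$. If $C_*$ is large, the last two terms add up to at most $h/4$. ∎

**Proof of (i).** After the normalization in Section 2, all Riemann problems reduce to the one with data $(1,0,1)$, which depends only on $\gamma$. At fixed physical time, $\mu\to0$ corresponds to $t\to\infty$. Theorem 1.2 gives the limit of the interface, with
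$$
\Lambda=1+\frac1A\int_0^\infty\theta_\infty\,dx>1 .
$$
The unit of mass is proportional to $\mu$, so Theorem 1.1 gives the rate $\sqrt\mu$. It is optimal because
$$
\varliminf_{t\to\infty}\|u-u^R\|_2\ge\|u_\infty-u_e\|_2>0 .\qquad∎
$$

**Proof of (ii).** We normalize with respect to the state at $x=0$. Then $\mu=1$ and the data are $U(\varepsilon x)$, where $\varepsilon$ is proportional to the original viscosity. Here $U$ is fixed, $U(0)=(1,0,1)$ and $U'\in L^2\cap L^\infty$.

**Step 1. A modified reference state.** Fix $T$, and let $L=\varepsilon^{-1/2}$ with $\varepsilon$ small. Let $\chi(x)=1-\zeta(x/L)$, and set
$$
(\tilde u,\tilde P,\tilde b,\tilde\theta)=\chi\,(\bar u,P,b,\bar\theta)+(1-\chi)\,(u_0,p_0,\theta_0,\theta_0).
$$
Define $\eta,\alpha,\beta$ with this reference state, and let $\mathscr E=\int_0^\infty\eta\,dx$.

At $t=0$ we have $\eta\le C(1+x)^{-2}$ for $x\le2L$, and $\eta=0$ for $x\ge2L$. Since $U(\varepsilon x)-U(0)=O(1/L)$ on $(0,2L)$, its contribution to $\mathscr E(0)$ is $O(1/L)$. Thus $\mathscr E(0)\le C(\gamma)$ for small $\varepsilon$.

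For $x\ge L$ and $t\le T$, the functions $\tilde P,\tilde b,\tilde\theta$ lie between positive constants. Let
$$
r=|\tilde u_t|+|\tilde u_x|+|\tilde P_t|+|\tilde P_x|+|\tilde b_t|+|\tilde\theta_t|+|\tilde\theta-\tilde b| .
$$
On $(L,2L)$ we have $1-z\le C_T/L$ and $r\le C_T\varepsilon$. For $x>2L$ we have $r\le C\varepsilon|U'(\varepsilon x)|$. Hence
$$
\|r\|_{L^2(L,\infty)}+\|r\|_{L^\infty(L,\infty)}\le C_T\sqrt\varepsilon .
$$

**Step 2. A bound independent of $T$.** Suppose that $\mathscr E\le K+1$ on a subinterval $[0,T']$ of $[0,T]$, where $K$ will be chosen below. Lemma 2.2 gives $v\ge1/C_{K,T}$ there, uniformly in $\varepsilon$.

For $x\ge L$ we use the general identity (2.6). The terms containing $D$ add up to at most $Cr^2p$. By the lower bound on $v$,
$$
p\le C_{K,T}(1+\eta),\qquad|p-\tilde P|\le C_{K,T}\big(r\alpha+|\alpha-1|+|\beta-1|\big).
$$
Also $|\xi-1|+|\log\xi|\le C(\sqrt{\Phi(\xi)}+\Phi(\xi))$. Therefore
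$$
\eta_t-F_x\le C_{K,T}\big(r^2+r\sqrt\eta+r\eta\big)\qquad\text{for }x\ge L .
$$
On $(0,L)$ we use (2.5) and (2.8). Altogether,
$$
\mathscr E'\le\frac{C(\gamma)\,(\mathscr E+\log(2+t))}{(1+t)^{1+q}}+C_{K,T}\sqrt\varepsilon .
$$
If $TC_{K,T}\sqrt\varepsilon\le1$, Grönwall's inequality bounds $\mathscr E$ by a constant depending only on $\gamma$. Take $K\ge1$ to be this constant. By continuity, $\mathscr E\le K$ on $[0,T]$ for all sufficiently small $\varepsilon$.

**Step 3. Overshoot at one time.** On $(0,2)\times[0,T]$ we now have $|\Psi|\le C(\gamma)$. By (2.11), $\theta\ge\theta_0e^{\Psi/c}\ge1/C(\gamma)$ there. By (2.10), $v\ge ht$ for some $h=h(\gamma)\in(0,1]$. Choose $T=C_*Kh^{-n-2}$. For small $\varepsilon$, Lemma 5.1 gives
$$
y(0,T)\le-(A+h/2)\,T .
$$

**Step 4. Concavity of the interface.** For small $\varepsilon$, the initial stress satisfies $\sigma_0=-p_0+O(\varepsilon)\le0$. The maximum principle for (3.3) gives $\sigma\le0$ for all time. Hence
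$$
\frac{d^2}{dt^2}\int_0^xy\,dx'=\sigma(x,t)\le0 .
$$
Dividing by $x$ and letting $x\to0$ shows that $y(0,\cdot)$ is concave. Since $y(0,0)=0$, it follows that $y(0,t)/t\le-(A+h/2)$ for all $t\ge T$.

Every fixed physical time lies in this range when $\mu$ is small. This proves (ii) with $\Lambda'=1+h/(2A)$. ∎

## 6. Persistence under weak heat conduction: proof of Theorem 1.4

In normalized variables the slab is $(0,2M)$, with data $(1,0,1)$. By uniqueness the solution is symmetric about $x=M$. We work on $(0,M)$, with $u=\theta_x=0$ at $x=M$, for $t\le T:=M/(2\lambda)$. Constants depend only on $\gamma$. Put
$$
\mathscr E^*=\sup_{t\le T}\int_0^M\eta\,dx,\qquad\Psi^*(x)=\sup_{t\le T}|\Psi(x,t)| .
$$
Both are finite. Conservation of energy gives
$$
\int_0^M\Big(\frac{u^2}2+c\theta\Big)dx=cM .\tag{6.1}
$$

**Step 1. The boundary flux.** We have $F=0$ at $x=0$, and $F=-\bar u(\sigma+P)$ at $x=M$. For $t\le T$ and large $M$,
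$$
|\bar u(M,t)|\le C/M,\qquad|\bar u_t(M,t)|\le C/M^2 .
$$
Also $\sigma(M,t)=\Psi_t(M,t)$, and $|\Psi(M,t)|\le CM$ by (6.1). Integration by parts in time gives
$$
\Big|\int_0^tF(M,t')\,dt'\Big|\le C .
$$

**Step 2. The time integral of the pressure.** For $x\ge1$ we have $\Psi^*(x)\le Cx(1+\sqrt{\mathscr E^*})$. By (2.10) and the inequality $\log(1+\xi)\le\log(1+M^2)+\xi/M^2$,
$$
\int_0^Tp\,dt\le3\Psi^*+\log(1+M^2)+\frac1{M^2}\int_0^T\theta\,dt .
$$
Using (6.1), we obtain
$$
\int_0^T\!\!\int_1^M\frac p{x^3}\,dx\,dt\le C\big(\log M+\sqrt{\mathscr E^*}\big).\tag{6.2}
$$

**Step 3. The relative entropy.** Integrate (2.5), and apply (2.8) and (2.9). If $k\le k_0(\gamma)$, the terms containing $\mathscr D$ are absorbed. Step 1, (6.2) and Grönwall's inequality give
$$
\mathscr E^*\le C(1+k\log M)+Ck\sqrt{\mathscr E^*}.
$$
Hence
$$
\mathscr E^*\le K:=C(1+k\log M).
$$
By (2.4), this proves the first assertion.

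**Step 4. Overshoot.** Fix $\varphi\in C_c^\infty(1,2)$ with $\int\varphi^2=1$. Testing (2.11) with $\varphi^2$ gives
$$
\frac d{dt}\int\varphi^2(c\log\theta-\Psi)\ge k\int p\Big(\varphi^2\frac{\theta_x^2}{\theta^2}-2\varphi\varphi_x\frac{\theta_x}\theta\Big)\ge-k\int p\,\varphi_x^2 .
$$
On $(1,2)$ we have $\Psi^*\le CK$. Together with (6.2), this yields $\int\varphi^2\log\theta\ge-CK$ for all $t\le T$. By Jensen's inequality, $\int_1^2\theta\,dx\ge e^{-CK}$. Formula (2.10) then gives
$$
\int_1^2v(x,t)\,dx\ge ht,\qquad h=C^{-1}M^{-Ck}.
$$

Decrease $k_0$ if necessary. For large $M$ we then have $C_*Kh^{-n-2}\le\sqrt M$ and $32K/h^2+2\le M$. Lemma 5.1 gives
$$
y(0,t)-y(0,0)\le-(A+h/2)\,t\qquad\text{for }\sqrt M\le t\le T .
$$
The physical time in the theorem corresponds to a fixed positive multiple of $M$, so it lies in this range when $M$ is large. Returning to the original variables proves the second assertion. ∎
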